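\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\hub}[1]{\langle #1\rangle}

\title{Polynomial Time Approximation Schemes for Ordered TSP and Multi-Path TSP in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two extensions of the Traveling Salesman Problem (TSP) in the Euclidean plane. In Ordered TSP we are given $n$ points, $k$ of which are listed in a prescribed order, and we want a shortest tour of all points that respects this order. In Multi-Path TSP, which generalizes it, we are given $k$ pairs $(s_i,t_i)$ and want one $s_i$-$t_i$ path for each pair, so that the paths cover all points and have minimum total length. Arora's scheme for Euclidean TSP handles constant $k$. When $k$ is part of the input, the best polynomial time guarantees we know of are the constant factors that hold in every metric. We give a deterministic polynomial time approximation scheme for both problems with no restriction on $k$, and also for their prize-collecting versions. The running time is $(n/\eps)^{(1/\eps)^{O(1)}}$. The main step is a way of repeatedly regrouping the paths, on the schedule of a binary counter, so that $O_\eps(\log n)$ bits per dissection square are enough to bring every path to its own destination.
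\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \emph{Ordered TSP} we are given a set $V$ of $n$ points in a metric space and a sequence $o_1,\dots,o_k$ of some of them. The goal is a shortest tour of $V$ on which $o_1,\dots,o_k$ appear in this cyclic order. This is the problem of inserting new customers as cheaply as possible into a route that is already fixed, and it is a basic case of TSP with precedence constraints.

In \emph{Multi-Path TSP}, also called the $k$-person TSP path problem, we are instead given pairs of terminals $(s_1,t_1),\dots,(s_k,t_k)$. The goal is an $s_i$-$t_i$ path for each $i$, such that every point lies on some path and the total length is minimum. Ordered TSP is the special case with pairs $(o_1,o_2),\dots,(o_k,o_1)$. In the \emph{prize-collecting} versions, a non-terminal point $v$ may be left out for a penalty $\pi(v)$.

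For general metrics, B\"ockenhauer et al.~\cite{BHKK} gave a $5/2$-approximation for Ordered TSP. The ratio was lowered to $3/2+1/e$ by Armbruster, Mnich and N\"agele~\cite{AMN} and by B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS}. The latter paper also gives ratio $1+2e^{-1/2}$ for Multi-Path TSP. Alimi and Ruderer~\cite{AR} recently improved the constants for both problems. For the prize-collecting versions, Alimi, M\"omke and Ruderer~\cite{AMR} obtained ratios $2.097$ and $2.41$, respectively.

In the Euclidean plane, TSP has a polynomial time approximation scheme (PTAS), due to Arora~\cite{Arora} and Mitchell~\cite{Mitchell}. Arora's dynamic program extends to a constant number of paths. It breaks down for large $k$, because all $k$ paths may have to cross one dissection square, and paths with different destinations cannot be patched together. Even the case in which all pairs are equal is not easy. Sitters~\cite{Sitters} introduced it as the \emph{$m$-paths problem}, as a step towards capacitated vehicle routing. He gave an $n^{O_\eps(\log\log n)}$-time approximation scheme for it, and for its extension to a constant number of distinct pairs. As far as we know, no PTAS was known for Ordered TSP or Multi-Path TSP in the plane with arbitrary terminals.

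\subsection{Our Results and Techniques}

We show that all four problems have a PTAS. Points have rational coordinates, and running times omit a factor polynomial in the encoding length of the input.

\begin{theorem}\label{thm:multi}
For every $\eps\in(0,1/2]$ there is a deterministic $(1+\eps)$-approximation for Multi-Path TSP in the Euclidean plane, and for its prize-collecting version, with running time $(n/\eps)^{O(1/\eps^{18})}$. The number of pairs is part of the input.
\end{theorem}

\begin{theorem}\label{thm:ordered}
The same holds for Ordered TSP in the Euclidean plane and for its prize-collecting version.
\end{theorem}

Each of these problems contains Euclidean TSP and is therefore NP-hard~\cite{Papadimitriou}.

We describe a solution by integral flows. Paths that are interchangeable inside a square share a \emph{label} and form one flow. The dynamic program stores only a rounded version of the boundary values of each flow, and it pays the transportation cost of every mismatch. One flow can then be handled with $O_\eps(\log n)$ bits per square. However, the pairs may live at $\Theta(\log n)$ different length scales, and each scale brings labels of its own. We merge the labels of different scales on the schedule of a binary counter. A merge of few scales has to be done accurately, so it creates many labels. These labels are short-lived, so their boundary values can be rounded coarsely. Balancing the two effects keeps the total size of a state at $O_\eps(\log n)$ bits and the total relative error at $O(\eps)$.

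The proof uses the fact that the boundary of a square is one-dimensional, and we make no claim for higher dimensions. Section~\ref{sec:prel} contains the preliminaries, and Section~\ref{sec:main} proves both theorems.

\subsection{Related Works}

For a constant number of pairs in a general metric, Multi-Path TSP falls within the framework that Traub, Vygen and Zenklusen~\cite{TVZ} developed to reduce path TSP to TSP. Graphic metrics were studied by Alimi et al.~\cite{ADMPV}.

The difficulty of many paths crossing one square also arises in Euclidean capacitated vehicle routing. Quasi-polynomial time schemes for that problem were given by Das and Mathieu~\cite{DM}, by Jayaprakash and Salavatipour~\cite{JS}, and by Sitters~\cite{Sitters}. Friggstad, Grandoni, Mousavi, Ren and Salavatipour~\cite{FGMRS} recently obtained a PTAS. By Sitters' reduction, that problem involves only a constant number of path types, all at one length scale. We claim no novelty for a constant number of types. In particular, we have not been able to compare our rounding step (Lemma~\ref{lem:round}) with the proof in~\cite{FGMRS}, and the two may overlap.

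Several of our tools come from earlier work. The shifted dissection, the portals and the counting of non-crossing patterns are from Arora~\cite{Arora}. Treating paths as a connected integral flow, rounding flow values in the table and repairing them afterwards is from Sitters~\cite{Sitters}. Paying separately for objects that are cut far above their own scale is similar to the treatment of badly cut points by Cohen-Addad, Feldmann and Saulpic~\cite{CFS}. The binary counter is the logarithmic method of Bentley and Saxe~\cite{BS}, and its combination with summable errors $\eps/g^2$ is familiar from streaming coresets~\cite{HM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}

We work with prize-collecting Multi-Path TSP and allow infinite penalties. The input has $n$ points, including the $2k$ terminals, and points may coincide. We write $d(u,v)$ for Euclidean distance. A solution consists of a polygonal walk from $s_i$ to $t_i$ for each $i$. Its cost is the total length plus the penalties of the points on no walk, and $\opt$ is the minimum cost. By shortcutting, we may assume that the vertices of the walks are exactly the visited input points, each used once.

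Throughout, $1/\eps\ge2$ is a power of two and $K=1/\eps^2$. Logarithms are binary, and $O(\cdot)$ hides only absolute constants.

\paragraph{Flows.}
An \emph{arc} $(u,v)$ is a directed segment in the plane. A \emph{flow} $F$ is a finite multiset of arcs, and $\|F\|$ is its total length. A \emph{demand} is a finite formal sum $y=\sum_v y_v[v]$ of points, with integer coefficients that add up to $0$. The \emph{boundary} of $F$ is the demand $\partial F=\sum_{(u,v)\in F}([v]-[u])$. We call $F$ a \emph{circulation} if $\partial F=0$. The \emph{transportation cost} of a demand is
\[
\tau(y)=\min\{\|F\|:\partial F=y\}.
\]
It satisfies $\tau(-y)=\tau(y)$ and $\tau(y+z)\le\tau(y)+\tau(z)$. An optimal flow is found by a minimum cost flow computation on the support of $y$.

By path decomposition, a flow with boundary $m([q]-[p])$, where $m\ge 0$, can be partitioned into $m$ flows with boundary $[q]-[p]$ and one circulation. A \emph{link} between $u$ and $v$ is the circulation $\{(u,v),(v,u)\}$. Two points are \emph{joined} by $F$ if they coincide or lie in the same connected component of the union of the segments of $F$.

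\begin{lemma}\label{lem:splice}
Let $F$ be the union of a circulation and of flows $F_1,\dots,F_k$ with $\partial F_i=[t_i]-[s_i]$. In polynomial time we can find $s_i$-$t_i$ walks, $1\le i\le k$, of total length at most $\|F\|$ that visit every input point joined by $F$ to a terminal.
\end{lemma}
\begin{proof}
Subdivide the arcs at all input points, all endpoints of arcs, and all points where two non-parallel arcs meet. Two vertices are now joined by $F$ exactly when they are connected in the resulting multigraph, ignoring directions. Take a directed $s_i$-$t_i$ path $P_i$ out of each $F_i$; it is a single vertex if $s_i=t_i$. The remaining arcs form a circulation, so each of their components has an Euler tour. If a component meets some $P_i$, insert its Euler tour into one such path.

Let $v$ be joined to a terminal, and follow a path from $v$ to that terminal until it first reaches a vertex of some $P_i$. All arcs used so far belong to the remaining circulation. So $v$ lies on $P_i$ or on an inserted tour.
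\end{proof}

\paragraph{Rounded instances and the dissection.}
An instance is \emph{rounded} if every point is the center of a unit square of the integer grid in $[0,D]^2$, where $D\ge\max\{n,K\}$ is a power of two. We assume this until Section~\ref{sec:finish}.

A \emph{shift} is a vector $\xi\in\{0,\dots,D-1\}^2$. The \emph{root cell} is the square $[0,2D]^2-\xi$. We split cells recursively into four equal \emph{children} until we reach unit squares, the \emph{leaves}. With $L=\log(2D)$, a cell of depth $j\in\{0,\dots,L\}$ has side $\Delta_j=2^{L-j}$. The lines that bound the cells of depth $j$ are the \emph{depth-$j$ lines}. For a uniformly random shift and $j\ge1$, a fixed horizontal or vertical integer line through $[0,D]^2$ is a depth-$j$ line with probability $1/\Delta_j$.

Let $Q$ be a cell of side $\Delta$. The \emph{$h$-hubs} of $Q$ are the centers of the $h\times h$ equal subsquares of $Q$. For $v\in Q$, let $\hub{v}_h$ be a nearest $h$-hub, with ties broken by a fixed rule. Then $d(v,\hub{v}_h)\le\Delta/h$.

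Let $R=K^2L$. We divide each side of $Q$ into $R$ equal \emph{intervals}, and call their midpoints the \emph{portals} of $Q$. Adjacent cells of equal depth have the same portals on their common side. Each interval of a non-leaf cell is the union of two intervals of its children.

\paragraph{Non-crossing partitions.}
A partition of finitely many boundary points of a square is \emph{non-crossing} if there are no points $a,b,a',b'$, in this cyclic order, with $a,a'$ in one class and $b,b'$ in another. We use three standard facts. A set of $m$ points has at most $4^m$ non-crossing partitions. If the classes of a partition lie in pairwise disjoint connected polygonal subsets of the square, then the partition is non-crossing. Conversely, a non-crossing partition can be drawn by disjoint polygonal trees in the square, each meeting the boundary exactly in its class.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
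\section{An Approximation Scheme for Multi-Path TSP in the Plane}\label{sec:main}

{\bf Overview:}
Consider the pieces of an optimal solution inside a cell of side $\Delta$. If two pieces start near the same $h$-hub and end near the same $h$-hub, either can replace the other at a cost of $O(\Delta/h)$. So we may label each piece by its pair of hubs, and treat all pieces with one label as a single flow in the descendants of the cell. Call this \emph{relabelling}.

Each pair receives its first label in a cell whose size is comparable to $d(s_i,t_i)/\eps$. If we never relabel afterwards, a cell inherits labels from up to $L$ ancestors, which is too many. If we relabel at every depth, we need $h$ to be about $L$, which again gives too many labels. Instead we group the depths into blocks whose sizes are powers of two, and relabel only when blocks merge. For a block of size about $L/2^g$ we take $h$ proportional to $g^2$. A path takes part in at most one merge for each $g$, so its relabelling errors form a convergent series.

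Such a block has $O_\eps(g^8)$ labels, and it exists for only about $L/2^g$ depths. We can therefore afford to describe each of its flows with about $L/g^{10}$ bits. The total number of bits is then governed by $\sum_g g^{-2}$, and the total rounding error by $\sum_g g^{10}2^{-g}$. Both series converge.

Section~\ref{sec:cert} defines \emph{certificates}, which record this information in every cell. Section~\ref{sec:structure} shows that a cheap certificate exists. Section~\ref{sec:dp} finds a cheapest certificate and turns it into a solution.

\subsection{Labels, states and certificates}\label{sec:cert}

Fix a shift. Let $\beta=\lfloor\log L\rfloor$. For each \emph{rank} $b\in\{0,\dots,\beta\}$ put
\[
g_b=\beta-b+1,\qquad h_b=Kg_b^2,\qquad R_b=K\lceil KL/g_b^{10}\rceil .
\]
Note that $R_\beta=R$ and $2^b\le 2L/2^{g_b}$. Hence
\begin{equation}\label{eq:series}
\sum_b\frac1{h_b}=O\Big(\frac1K\Big)
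\qquad\text{and}\qquad
\sum_b\frac{2^b}{R_b}\le\frac{2}{K^2}\sum_{g\ge1}\frac{g^{10}}{2^{g}}=O\Big(\frac1{K^2}\Big).
\end{equation}

\paragraph{Blocks and labels.}
Write a depth $j\in\{0,\dots,L\}$ as $2^{b_1}+\dots+2^{b_r}$ with $b_1>\dots>b_r$. Split $\{0,\dots,j-1\}$ into consecutive ranges of sizes $2^{b_1},\dots,2^{b_r}$. These are the \emph{blocks of $j$}, and their ranks are $b_1,\dots,b_r$.

For $j<L$, let $\nu(j)$ be the position of the lowest zero bit of $j$. When we pass from $j$ to $j+1$, the blocks of rank greater than $\nu(j)$ stay as they are. The blocks of smaller rank merge with $\{j\}$ into one block of rank $\nu(j)$. For $\ell<j$, let $b(\ell,j)$ be the rank of the block of $j$ that contains $\ell$. We say that $\ell$ is \emph{merged at depth $j$} if $\ell=j$, or if $\ell<j$ and $b(\ell,j)<\nu(j)$.

\begin{lemma}\label{lem:counter}
Fix $\ell$. The depths $j$ at which $\ell$ is merged have distinct values $\nu(j)$. For each rank $b$, there are at most $2^b$ depths $j$ with $b(\ell,j)=b$.
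\end{lemma}
\begin{proof}
If $\ell$ is merged at depth $j$, then $b(\ell,j+1)=\nu(j)$. Each merge after the first strictly increases the rank, and otherwise the rank does not change. This proves the first claim. It also shows that the depths with $b(\ell,j)=b$ are consecutive. Bit $b$ of each of them equals $1$, so there are at most $2^b$.
\end{proof}

The set $\Lambda_j$ of \emph{labels at depth $j$} contains a special label $0$, which has rank $\beta$. For each rank $b$ of a block of $j$, it also contains the $h_b^4$ labels $(b,p,q)$ of rank $b$, where $p$ and $q$ are positions in an $h_b\times h_b$ grid.

Let $Q$ be a cell of depth $j<L$, and let $\nu=\nu(j)$. A label of $\Lambda_j$ is \emph{retired} at $Q$ if its rank is less than $\nu$, and \emph{kept} otherwise. Label $0$ is always kept. The set $\Lambda_{j+1}$ consists of the kept labels and the \emph{new} labels $(\nu,p,q)$. In a new label we identify $p$ and $q$ with $h_\nu$-hubs of $Q$.

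\paragraph{Homes.}
Let $d_i=d(s_i,t_i)$. If $d_i>0$, let $\ell_i$ be the smallest depth with $\Delta_{\ell_i}\le d_i/\eps$. Since $d_i\ge1$, we have $\ell_i<L$. If $s_i$ and $t_i$ lie in the same cell of depth $\ell_i$, this cell is the \emph{home} of pair $i$. All other pairs, including those with $d_i=0$, are \emph{homeless}.

\paragraph{Simple demands.}
Let $M=3D^2$, and let $Q$ be a cell of side $\Delta$. Draw the $2(K+1)$ segments that bound the $K\times K$ equal subsquares of $Q$. The \emph{$b$-sites} of $Q$ are the points that divide these segments into pieces of length $\Delta/R_b$, including the endpoints. There are at most $2(K+1)(R_b+1)\le8KR_b$ of them. Since $K$ divides $R_b$, the pieces form a connected graph on the $b$-sites. Its length is at most $4K\Delta$.

A demand is \emph{$b$-simple} for $Q$ if it equals $uz$, where $u\in\{1,2,4,\dots\}$ is at most $M$, and $z$ is a demand on the $b$-sites with $\|z\|_1\le20KR_b$. At most $2^{2m+a}$ vectors in $\mathbb Z^m$ have $\ell_1$-norm at most $a$. So there are $O(L)\cdot2^{O(KR_b)}$ $b$-simple demands.

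\begin{lemma}\label{lem:round}
Let $Y=\sum_{r=1}^m([q_r]-[p_r])$, where $m\le M$ and all $2m$ points lie in $Q$. Suppose that $m'$ of these points, counted with multiplicity, are not on the boundary of $Q$. For every rank $b$ there is a $b$-simple demand $y$ with
\[
\tau(Y-y)\le \frac{6Km\Delta}{R_b}+\frac{m'\Delta}{K}.
\]
\end{lemma}
\begin{proof}
Move each point to a nearest $b$-site, and call the resulting demand $Y'$. Then $\tau(Y-Y')\le 2m\Delta/R_b+m'\Delta/K$.

Take a spanning tree of the $b$-sites of length at most $4K\Delta$, and orient its edges. There are unique signed integer multiplicities on its edges whose boundary is $Y'$. Let $u$ be the largest power of two that is at most $\max\{1,m/R_b\}$. Then $u-1\le m/R_b\le 2u$. Round each multiplicity down to a multiple of $u$, and let $y$ be the new boundary.

Each multiplicity changes by at most $u-1$, so $\tau(Y'-y)\le4K\Delta m/R_b$. All coefficients of $y$ are multiples of $u$, and $\|y\|_1\le2m+2u\cdot8KR_b\le20uKR_b$.
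\end{proof}

We also round plain counts. The \emph{round numbers} are $0$ and those integers $\lceil(1+1/h_0)^e\rceil$, $e=0,1,\dots$, that are at most $M$. There are $O(h_0L)$ of them. If $1\le m\le M$ is an integer and $x$ is the largest round number not exceeding $m$, then
\begin{equation}\label{eq:count}
x\ge1\qquad\text{and}\qquad m-x\le m/h_0 .
\end{equation}
Note that $h_0\ge h_b\ge K$ for every $b$.

\begin{definition}
A \emph{pattern} of a cell $Q$ consists of a set $A$ of portals of $Q$, a non-crossing partition of $A$, and a set of \emph{marked} classes. A \emph{state} of a cell $Q$ of depth $j$ consists of a pattern and, for each $\lambda\in\Lambda_j$, a demand $y_Q^\lambda$ that is $b$-simple for $Q$, where $b$ is the rank of $\lambda$.
\end{definition}

The demand $y_Q^\lambda$ will be the boundary of the flow with label $\lambda$. The portals of a class will be joined to each other, and those of a marked class will also be joined to a terminal. Two rules say how states fit together and what they cost.

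\paragraph{The rule for a leaf.}
Let $Q$ be a leaf with center $c$, whose state has portal set $A$. A \emph{plan} for $Q$ gives a round number $x^\lambda_{pq}$ for each $\lambda\in\Lambda_L$ and each ordered pair of $K$-hubs $p,q$. It also says whether $c$ is \emph{visited}. If $c$ is a terminal, it must be visited. Otherwise it may be visited only if $A\ne\emptyset$.

Let $X$ be the flow that consists of
\begin{itemize}
\item $x^\lambda_{pq}$ copies of the arc $(p,q)$, for all $\lambda,p,q$;
\item a link between $a$ and $\hub{a}_K$, for each $a\in A$;
\item if $c$ is visited, a link between $c$ and each $K$-hub.
\end{itemize}
We require that two portals of $A$ are in the same class exactly when $X$ joins them. Since $X$ lies in $Q$, this partition is non-crossing. We require all classes to be marked if $c$ is a terminal, and none otherwise. The \emph{price} of $Q$ is
\[
\|X\|+\sum_{\lambda\in\Lambda_L}\tau\Big(y_Q^\lambda-\sum_{p,q}x^\lambda_{pq}([q]-[p])\Big),
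\]
plus the penalties of the input points at $c$ if $c$ is not visited.

\paragraph{The rule for a non-leaf cell.}
Let $Q$ have depth $j<L$ and children $Q_1,\dots,Q_4$, whose states have portal sets $A_1,\dots,A_4$. The pattern of $Q$ is determined by those of the children, as follows.

For each $a\in\bigcup_rA_r$ on the boundary of $Q$, create a \emph{connector}. This is a link between $a$ and the portal of $Q$ whose interval contains $a$, and its length is $\Delta_j/(2R)$. Let $A$ be the set of portals of $Q$ that are reached in this way. The \emph{gluing graph} has the points of $A\cup\bigcup_rA_r$ as vertices. Two of them are adjacent if they are the ends of a connector or lie in one class of a child. A component is \emph{marked} if it contains a marked class of a child.

We require that every component is marked or meets $A$. The pattern of $Q$ is the partition of $A$ given by the components, with their marks. It is non-crossing. Indeed, draw the classes of each child by disjoint trees and add the connectors. Trees of different children can meet only at common portals, and each connector stays inside one interval of $Q$. So different components are drawn by disjoint connected subsets of $Q$.

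Let $\nu=\nu(j)$, and write $\hub{v}$ for $\hub{v}_{h_\nu}$ in $Q$. A \emph{plan} for $Q$ gives a round number $x^\lambda_{pq}$ for each retired label $\lambda$ and each ordered pair of $h_\nu$-hubs $p,q$. It says how many $p$-$q$ paths are to be handed to label $\lambda$. Let $n_{pq}$ be the number of pairs with home $Q$, $\hub{s_i}=p$ and $\hub{t_i}=q$. Put $m_{pq}=n_{pq}+\sum_{\lambda\text{ retired}}x^\lambda_{pq}$. The \emph{price} of $Q$ is the length of the connectors plus
\begin{align}
&\sum_{\lambda\text{ kept}}\tau\Big(y_Q^\lambda-\sum_{r=1}^4y_{Q_r}^\lambda\Big)\label{eq:kept}\\
+{}&\sum_{\lambda\text{ retired}}\tau\Big(y_Q^\lambda-\sum_{p,q}x^\lambda_{pq}([q]-[p])\Big)\label{eq:retired}\\
+{}&\sum_{p,q}\tau\Big(m_{pq}([q]-[p])-\sum_{r=1}^4y_{Q_r}^{(\nu,p,q)}\Big)\label{eq:new}\\
+{}&\sum_{i\text{ with home }Q}\big(d(s_i,\hub{s_i})+d(\hub{t_i},t_i)\big).\label{eq:home}
\end{align}

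\begin{definition}
A \emph{certificate} assigns a state and a plan to every cell so that the two rules are obeyed, and so that the root has $A=\emptyset$ and demand $0$ for its only label. Its \emph{price} is the sum of the prices of all cells, plus $d_i$ for every homeless pair $i$.
\end{definition}

\subsection{Structural Theorem}\label{sec:structure}

\begin{theorem}[structure theorem]\label{thm:structure}
For some shift there is a certificate of price at most $(1+O(\eps))\opt+O(K^2n)$.
\end{theorem}

We choose the shift uniformly at random, build a certificate from an optimal solution, and bound its expected price.

Let $W_1,\dots,W_k$ be optimal walks whose vertices are the visited input points. Let $w_i\ge d_i$ be the length of $W_i$, let $w=\sum_iw_i$, and let $\pi^*=\opt-w$ be the penalty paid. Let $\widehat W_i$ be the closed curve obtained by adding the segment from $t_i$ to $s_i$ to $W_i$. These closed curves have at most $n$ segments in total.

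Before choosing the shift, bend each segment of positive length slightly at one point, so that it meets the integer lines only transversally and outside the lattice $\frac1R\mathbb Z^2$. We can do this without changing how often it meets each integer line, and with a total increase in length of at most $1$. A passage of a curve through an integer line is a \emph{crossing}. No crossing is at an endpoint of an interval of a cell.

The curve $\widehat W_i$ has at most $\sqrt2(w_i+d_i)\le3w_i$ crossings. Let $N_{ij}$ be the number of them on depth-$j$ lines. Then $N_{i0}=0$ and $\E[N_{ij}]\le3w_i/\Delta_j$. Let $\mu_{ij}=N_{ij}+1$ if $d_i>0$ and $j\ge\ell_i$, and let $\mu_{ij}=N_{ij}$ otherwise. Since $\Delta_{\ell_i}\le w_i/\eps$,
\begin{equation}\label{eq:mu}
\E[\Delta_j\mu_{ij}]\le4w_i/\eps\qquad\text{for all $i$ and $j$.}
\end{equation}

Call pair $i$ \emph{regular} if $d_i>0$ and $N_{i\ell_i}=0$. A regular pair has a home, and $W_i$ lies inside it. Suppose that $d_i>0$. If $\ell_i=0$, the pair is regular. Otherwise $\Delta_{\ell_i}>d_i/(2\eps)$, so it is irregular with probability at most $6\eps w_i/d_i$. Therefore
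\begin{equation}\label{eq:irregular}
\E\Big[\sum_{i\text{ irregular}}d_i\Big]\le6\eps w .
\end{equation}
Let $C_i=W_i$ for regular pairs and $C_i=\widehat W_i$ for irregular pairs.

\paragraph{Strands and their labels.}
Cut $C_i$ at its crossings with the depth-$j$ lines. The resulting directed pieces are its \emph{strands at depth $j$}, with two exceptions. A closed curve $\widehat W_i$ that is not cut has no strands, and a regular pair has strands only at depths $j>\ell_i$.

The curve $C_i$ has at most $\mu_{ij}$ strands at depth $j$. There are at most $2nD+k\le M$ strands at any one depth. Each strand lies in one cell of its depth, and its ends are on the boundary of that cell, except for the ends $s_i,t_i$ of regular pairs.

All strands of irregular pairs get label $0$. The other strands are labelled from the top down. Let $Q$ have depth $j<L$, and use $\nu$ and $\hub{\cdot}$ as in the rule for $Q$. Each strand in $Q$, and each regular walk with home $Q$, passes a label to the strands into which it splits at depth $j+1$:
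\begin{itemize}
\item a strand with a kept label passes on that label;
\item a strand from $u$ to $v$ with a retired label passes on $(\nu,\hub u,\hub v)$;
\item a regular walk $W_i$ with home $Q$ passes on $(\nu,\hub{s_i},\hub{t_i})$.
\end{itemize}
By induction, every strand of a regular pair $i$ at depth $j$ has a label of rank $b(\ell_i,j)$. This rank does not depend on the shift.

\paragraph{The certificate.}
For a cell $Q$ and a label $\lambda$, let $Y_Q^\lambda$ be the sum of $[v]-[u]$ over the strands in $Q$ with label $\lambda$, where $u$ is the start of the strand and $v$ is its end. Let $y_Q^\lambda$ be the demand that Lemma~\ref{lem:round} gives for $Y_Q^\lambda$ and the rank of $\lambda$. Put
\[
\err(Q)=\sum_\lambda\tau(Y_Q^\lambda-y_Q^\lambda).
\]
The root contains no strands, so its demand is $0$.

For each entry $x^\lambda_{pq}$ of the plan of $Q$, count the strands in $Q$ with label $\lambda$ whose start has hub $p$ and whose end has hub $q$. Let $x^\lambda_{pq}$ be the largest round number not exceeding this count. In a leaf, declare the center visited exactly when it is an input point visited by the optimal solution. Let the portal set of a leaf consist of the portals whose intervals contain a crossing of some $C_i$. The rules now determine all patterns.

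\begin{lemma}\label{lem:valid}
These states and plans form a certificate.
\end{lemma}
\begin{proof}
The \emph{portal of a crossing} on the boundary of $Q$ is the portal of $Q$ whose interval contains it. We show from the leaves up that the rule for $Q$ is obeyed and that the following hold.
\begin{enumerate}
\item[(a)] The portal set of $Q$ consists of the portals of the crossings of the curves $C_i$ with the boundary of $Q$.
\item[(b)] If a piece of $C_i$ runs through the interior of $Q$ between two such crossings, then their portals are in the same class. If it runs between such a crossing and $s_i$ or $t_i$, then the class of that portal is marked.
\end{enumerate}

Let $Q$ be a leaf. Then (a) holds by definition. If the center is visited and is not a terminal, the curve through it has to leave $Q$, so $A\ne\emptyset$ as required. A piece between two crossings is a strand, so by~\eqref{eq:count} the flow $X$ contains an arc between the hubs of its ends. Since $K$ divides $R$, a crossing and its portal have the same $K$-hub. So $X$ joins the two portals. If $Q$ contains a terminal, all its classes are marked. This proves (b).

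Let $Q$ be a non-leaf cell. Property (a) follows from (a) for the children. A piece of $C_i$ in $Q$ splits into pieces in the children. Two consecutive pieces share a crossing, which has the same portal in both children. By (b) for the children, the portals of all these crossings lie in one component of the gluing graph, and this component is marked if the piece reaches $s_i$ or $t_i$. Together with the connectors, this gives (b).

Finally, every component of the gluing graph contains the portal of a crossing of some $C_i$ with the boundary of a child. Follow $C_i$ from that crossing until it reaches $s_i$, $t_i$ or the boundary of $Q$. This shows that the component is marked or meets $A$. At the root, (a) gives $A=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $Q$ have depth $j<L$. Let $\rho(Q)$ be the number of strands in $Q$ with a retired label plus the number of pairs with home $Q$. The sum of~\eqref{eq:kept}--\eqref{eq:home} is at most
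\[
\err(Q)+\sum_{r=1}^4\err(Q_r)+\frac{8\Delta_j}{h_{\nu(j)}}\,\rho(Q)+\sum_{\substack{i\text{ irregular}\\\text{with home }Q}}d_i .
\]
\end{lemma}
\begin{proof}
Each demand of $Q$ and of its children occurs exactly once in the sum. So replacing every $y$ by the corresponding $Y$ changes the sum by at most $\err(Q)+\sum_r\err(Q_r)$. We bound the sum after this replacement. Let $\sigma=\Delta_j/h_{\nu(j)}$.

Term~\eqref{eq:kept} vanishes. The contributions of the pieces of a strand telescope, and those of a closed curve in the interior of $Q$ add up to $0$.

In~\eqref{eq:retired}, moving the ends of a strand to their hubs costs at most $2\sigma$. By~\eqref{eq:count}, rounding the counts costs at most $\sqrt2\Delta_j/h_0\le2\sigma$ per strand. So this term is at most $4\sigma$ per strand with a retired label.

In~\eqref{eq:new}, the demand $\sum_rY_{Q_r}^{(\nu,p,q)}$ is the sum of $[v]-[u]$ over the strands and regular walks, from $u$ to $v$, that pass on the label $(\nu,p,q)$. As before, each strand with a retired label costs at most $4\sigma$. Each regular pair with home $Q$ costs at most $2\sigma$. An irregular pair with home $Q$ is counted in $m_{pq}$ but has no matching walk, and it costs at most $d(p,q)\le d_i+2\sigma$.

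Term~\eqref{eq:home} is at most $2\sigma$ per pair with home $Q$.
\end{proof}

\begin{lemma}\label{lem:leaves}
The total price of the leaves is at most
\[
w+\pi^*+1+\sum_{i\text{ irregular}}d_i+\sum_{Q\text{ leaf}}\err(Q)+\frac{10}K\sum_i\mu_{iL}+2K^2n .
\]
\end{lemma}
\begin{proof}
The strands at depth $L$ have total length at most $w+1+\sum_{i\text{ irregular}}d_i$, and there are at most $\sum_i\mu_{iL}$ of them. The counts were rounded down, so each arc between hubs can be charged to a different strand. The arc is at most $2/K$ longer than that strand. As for~\eqref{eq:retired}, the transportation terms of a leaf $Q$ add up to at most $\err(Q)$ plus $4/K$ per strand.

Each crossing gives a portal in two leaves, and the link at a portal has length at most $2/K$. At most $n$ centers are visited, and the links at each have total length at most $2K^2$. Only penalties that the optimal solution pays are charged.
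\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A crossing on a depth-$j$ line is on the boundary of two cells of depth $j$. So the connectors of all cells of depth $j$ have total length at most $(\Delta_j/R)\sum_i\mu_{ij}$. Every homeless pair is irregular. By Lemmas~\ref{lem:inner} and~\ref{lem:leaves}, the price of the certificate is therefore at most $\opt+O(K^2n)$ plus
\begin{equation}\label{eq:total}
2\sum_{i\text{ irregular}}d_i
+\frac{10}K\sum_i\mu_{iL}
+\sum_{j<L}\frac{\Delta_j}R\sum_i\mu_{ij}
+\sum_{j<L}\frac{8\Delta_j}{h_{\nu(j)}}\sum_{Q\text{ of depth }j}\rho(Q)
+2\sum_Q\err(Q).
\end{equation}
We show that each of the five terms has expectation $O(\eps w)$. Recall that $1/(\eps K)=\eps$. For the first term this is~\eqref{eq:irregular}. For the second and third it follows from~\eqref{eq:mu}, since $\Delta_L=1$ and $R=K^2L$.

\emph{Relabelling.} Pair $i$ contributes to the fourth term only if $d_i>0$, and only at the depths $j$ at which $\ell_i$ is merged. At such a depth it adds at most $\mu_{ij}$ to $\sum_Q\rho(Q)$. These depths do not depend on the shift, and by Lemma~\ref{lem:counter} their values $\nu(j)$ are distinct. By~\eqref{eq:mu} and~\eqref{eq:series}, the expected contribution of pair $i$ is at most
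\[
\frac{32w_i}{\eps}\sum_b\frac1{h_b}=O(\eps w_i).
\]

\emph{Rounding.} We split the bound of Lemma~\ref{lem:round} among the pairs. The only strand ends in the interior of a cell are the terminals of regular pairs. For pair $i$ they contribute at most
\[
\sum_{j>\ell_i}\frac{2\Delta_j}K\le\frac{2\Delta_{\ell_i}}K\le2\eps w_i .
\]
In addition, each strand at depth $j$ with a label of rank $b$ contributes $6K\Delta_j/R_b$. Here $b=\beta$ if the pair is irregular, and $b=b(\ell_i,j)$ if it is regular. We bound the contribution of pair $i$ by the sum of the bounds for the two cases, so that no conditioning on regularity is needed. By~\eqref{eq:mu}, Lemma~\ref{lem:counter} and~\eqref{eq:series}, its expectation is at most
\[
6K\cdot\frac{4w_i}\eps\Big(\frac LR+\sum_b\frac{2^b}{R_b}\Big)=O\Big(\frac{w_i}{\eps K}\Big)=O(\eps w_i).
\]

So~\eqref{eq:total} has expectation $O(\eps w)$, and some shift does at least as well as the expectation.
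\end{proof}

\subsection{Finding a near optimum solution}\label{sec:dp}

We first show that any certificate, whether or not it was built from a solution, gives a solution of no greater cost.

\begin{lemma}\label{lem:sound}
Given a certificate, we can compute a solution whose cost is at most its price, in time polynomial in $D$.
\end{lemma}
\begin{proof}
For each cell $Q$, from the leaves up, we construct
\begin{itemize}
\item a flow $F_Q^\lambda$ with $\partial F_Q^\lambda=y_Q^\lambda$, for each label $\lambda$ at the depth of $Q$, and
\item a flow $F_i$ with $\partial F_i=[t_i]-[s_i]$, for each pair whose home is $Q$ or a descendant of $Q$.
\end{itemize}
Let $F_Q$ be the multiset union of these flows. Let $Z_Q$ be the set of input points in $Q$ at centers that are not visited. We maintain two properties.
\begin{enumerate}
\item[(i)] $\|F_Q\|+\pi(Z_Q)$ is at most the total price of $Q$ and its descendants.
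\item[(ii)] $F_Q$ joins the portals of each class of $Q$ to each other, and those of each marked class to a terminal. It joins each input point of $Q$ outside $Z_Q$ to a terminal or to a portal in the portal set of $Q$.
\end{enumerate}

If $Q$ is a leaf, let $F_Q^\lambda$ consist of $x^\lambda_{pq}$ copies of $(p,q)$ for all $p,q$, together with a cheapest flow that corrects the boundary to $y_Q^\lambda$. Add all links of $X$ to $F_Q^0$, which does not change its boundary. Both properties follow from the rule for a leaf.

Otherwise, let $G^\lambda=\bigcup_rF_{Q_r}^\lambda$ for each label $\lambda$ of the children, and proceed as follows.
\begin{enumerate}
\item For each kept label $\lambda$, obtain $F_Q^\lambda$ by adding to $G^\lambda$ a cheapest flow that corrects its boundary to $y_Q^\lambda$. This costs~\eqref{eq:kept}.
\item For each new label $(\nu,p,q)$, correct the boundary of $G^{(\nu,p,q)}$ to $m_{pq}([q]-[p])$. This costs~\eqref{eq:new}. Partition the result into $m_{pq}$ flows with boundary $[q]-[p]$ and a circulation. Add the circulation to $F_Q^0$.
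\item Give one of these $m_{pq}$ flows to each of the $n_{pq}$ pairs with home $Q$ and hubs $p,q$. Add the arcs $(s_i,p)$ and $(q,t_i)$ to it to obtain $F_i$. This costs~\eqref{eq:home}.
\item Give $x^\lambda_{pq}$ of the remaining flows to each retired label $\lambda$. By the definition of $m_{pq}$, this uses up all of them. Obtain $F_Q^\lambda$ by correcting the boundary of the union of the flows given to $\lambda$ to $y_Q^\lambda$. This costs~\eqref{eq:retired}.
\item Add the connectors to $F_Q^0$.
\end{enumerate}
The added length is the price of $Q$, which proves (i). No arc of a child has been discarded. So $F_Q$ joins the points of each component of the gluing graph to each other, and it joins each marked component to a terminal. Every component is marked or meets the portal set of $Q$, which proves (ii).

At the root, the flow with label $0$ is a circulation and the portal set is empty. Let $F_i=\{(s_i,t_i)\}$ for each homeless pair. Every input point whose penalty is not included in the price is now joined to a terminal, and Lemma~\ref{lem:splice} gives the solution. All demands and counts are polynomial in $D$, and so is the number of arcs.
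\end{proof}

\begin{lemma}\label{lem:dp}
For a given shift, a certificate of minimum price can be found in time $D^{O(K^9)}$.
\end{lemma}
\begin{proof}
A cell has $4R$ portals, so it has $2^{O(R)}=2^{O(K^2L)}$ patterns. The logarithm of the number of choices for its demands is
\[
O\Big(\sum_bh_b^4\,(KR_b+\log L)\Big)
=O\Big(\sum_{g=1}^{\beta+1}K^4g^8\Big(\frac{K^3L}{g^{10}}+K^2+\log L\Big)\Big)=O(K^7L).
\]
Here we used that $\sum_gg^{-2}$ converges, and that any fixed power of $\log L$ is $O(L)$. So a cell has $2^{O(K^7L)}$ states. A plan has at most $|\Lambda_j|h_0^4=O(K^8\log^{17}L)$ entries, each with $O(h_0L)$ possible values. So a cell has $2^{O(K^9L)}$ plans.

For each cell $Q$ and each state $S$ of $Q$, we compute the minimum total price of $Q$ and its descendants, over all assignments that obey the rules and give $Q$ the state $S$. For a leaf we try all plans. For a non-leaf cell we try all plans and all states of the four children, and use the entries already computed for the children. This is correct because the rule for a cell and its price depend only on these data. Each trial needs one connectivity check and polynomially many transportation costs. There are $O(D^2)$ cells and $2^L=2D$, so the bound follows.
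\end{proof}

We have treated Euclidean lengths as exact. To work with rational numbers, replace each length in the computation by a rational upper estimate that is within a factor $1+\eps$ of it. Each computed price is then an upper bound on the cost of the arcs and penalties it pays for, and it is at most $1+\eps$ times the exact price. Trying all $D^2$ shifts, and combining Theorem~\ref{thm:structure} with Lemmas~\ref{lem:sound} and~\ref{lem:dp}, we obtain the following.

\begin{theorem}\label{thm:rounded}
For a rounded instance, a solution of cost at most $(1+O(\eps))\opt+O(K^2n)$ can be computed deterministically in time $D^{O(K^9)}$.
\end{theorem}

\subsection{Approximating general instances and Ordered TSP}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We have $\opt=0$ exactly when $s_i=t_i$ for all $i$ and every point of positive penalty coincides with a terminal. This is easy to test. Otherwise $\opt$ is at least the smallest positive distance or penalty, and at most $n$ times the diameter of the input. By trying polynomially many powers of two and keeping the best solution found, we may assume that we know $B$ with $\opt\le B\le2\opt$.

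Connect two input points if their distance is at most $B$. The vertices of each optimal walk lie in one component of this graph, so we can treat the components separately. In a component without terminals we pay all penalties. Every other component is an instance of diameter at most $nB$.

Take $\eps^5B/n$ as the unit of length, and move each point to the center of a unit grid square that contains it. A shortcut solution has at most $n$ segments. So moving the points, and later moving them back, changes its cost by $O(n)$ units. After a translation, each component is a rounded instance with $D=O(n^2/\eps^5)$, and we apply Theorem~\ref{thm:rounded} to it.

The additive errors of all components sum to $O(K^2n)$ units, which is $O(\eps B)=O(\eps\cdot\opt)$. So the solution costs at most $(1+O(\eps))\opt$. The running time is $D^{O(K^9)}=(n/\eps)^{O(1/\eps^{18})}$. Dividing $\eps$ by a suitable constant completes the proof.
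\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Replace each $o_i$ by two copies, and use the pairs $(o_i,o_{i+1})$ for $1\le i\le k$, where $o_{k+1}=o_1$. Cutting an ordered tour at $o_1,\dots,o_k$ gives a Multi-Path TSP solution of no greater cost. Conversely, shortcut a Multi-Path TSP solution so that each visited point is used once and the terminals occur only as the ends of their own paths. Concatenating the paths gives an ordered tour of no greater cost. So the two optima are equal, and Theorem~\ref{thm:multi} applies.
\end{proof}

\end{document}
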